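\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\spa}{span}

\title[Volume entropy and the extremal set]{Volume entropy of Hilbert geometries and the dimension of the extremal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be an $n$-dimensional convex body whose extremal set has upper Minkowski dimension at most $d$. For $d\ge3$, the volume entropy of its Hilbert geometry is shown to be at most $\frac{nd}{d+1}$. For all integers $4\le d<n$ the largest possible entropy is determined: it is $n-\lceil\frac n{d+1}\rceil$, increased by $\frac12$ when $n\equiv1\pmod{d+1}$. The same value is obtained for $d=1,2,3$ when $n\le3d+3$. Bodies attaining the maximum are constructed.
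\end{abstract}
\maketitle

\section{Introduction}

The interior of a convex body $K\subset\R^n$, $n\ge2$, carries a projectively invariant Finsler metric, the Hilbert metric. The growth of its balls $B(o,r)$ is measured by the upper volume entropy
\[
\overline{\ent}K:=\limsup_{r\to\infty}\frac{\log\vol B(o,r)}r .
\]
The lower limit is written $\underline{\ent}K$, and $\ent K$ is the common value when the two agree. These numbers do not depend on $o$, and they are the same for the Busemann and Holmes--Thompson volumes. Polytopes have entropy $0$ and ellipsoids have entropy $n-1$.

G.~Berck, A.~Bernig \& C.~Vernicos \cite{BBV} proved that bodies of class $C^{1,1}$ also have entropy $n-1$. Their second main theorem shows that, in the plane, a small set $\ex K$ of extremal points forces slower growth.

\begin{theorem*}[G.~Berck, A.~Bernig \& C.~Vernicos \cite{BBV}]
If $n=2$ and $\ex K$ has upper Minkowski dimension $d$, then $\overline{\ent}K\le\frac2{3-d}$.
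\end{theorem*}

Also in the plane, J.~Cristina \& L.~Merlin \cite{CM} showed that the entropy is $\frac{2d}{d+1}$ when the curvature measure is Ahlfors $d$-regular. In higher dimensions there is a universal bound, first obtained for $n=3$ by C.~Vernicos \cite{V}.

\begin{theorem*}[N.~Tholozan \cite{T}; C.~Vernicos \& C.~Walsh \cite{VW}]
Every $n$-dimensional convex body satisfies $\overline{\ent}K\le n-1$.
\end{theorem*}

Our aim is an optimal counterpart of the first theorem in arbitrary dimension. From dimension four on there is a new phenomenon. The convex hull of $k$ spheres of dimension $d$ lying in complementary subspaces of $\R^{k(d+1)}$ has a $d$-dimensional extremal set, yet its entropy is at least $kd$. The growth comes from the faces spanned by $k$ extremal points, so these have to be counted too.

For real $d\ge1$ we set
\[
f(k):=\frac{n+(d-1)k}2,\qquad H_n(d):=\max_{k=1,2,\dots}\min\{n-k,f(k)\}.
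\]
The function $f$ is non-decreasing and crosses $n-k$ at $k=\frac n{d+1}$. Hence $H_n(d)\le\frac{nd}{d+1}$.

\begin{theorem*}[\bf First Main Theorem]
Let $K$ be an $n$-dimensional convex body such that $\ex K$ has upper Minkowski dimension at most $d$, where $d\ge1$. If $d\ge4$ or $n\le3d+3$, then
\begin{equation}\label{main1}
\overline{\ent}K\le H_n(d).
\end{equation}
If $d\ge3$, then
\begin{equation}\label{main2}
\overline{\ent}K\le\frac{nd}{d+1}.
\end{equation}
\end{theorem*}

No regularity of $\partial K$ is assumed. The choice $d=n-1$ is always allowed and gives back the bound $n-1$, which is not used in the proof.

\begin{theorem*}[\bf Second Main Theorem]
Let $1\le d<n$ be integers with $d\ge4$ or $n\le3d+3$. Among $n$-dimensional convex bodies whose extremal set has upper Minkowski dimension at most $d$, the maximum of $\overline{\ent}K$ is
\begin{equation}\label{main3}
H_n(d)=n-\Bigl\lceil\frac n{d+1}\Bigr\rceil+
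\begin{cases}\frac12&\text{if }n\equiv1\pmod{d+1},\\0&\text{otherwise.}\end{cases}
\end{equation}
It is attained by a body for which $\ent K$ exists.
\end{theorem*}

The bound \eqref{main1} is also attained for many non-integer $d$. In dimension six, for instance, it is attained for every real $d\in[1,5]$: the maximum is $2+d$ on $[1,2]$, $4$ on $[2,3]$ and $\frac{5+d}2$ on $[3,5]$.

The results are not complete. We expect \eqref{main1} for all $d\ge1$, but have not proved it when $d<4$ and $n>3d+3$. We do not claim that it is optimal for every non-integer $d$, and we do not treat $d<1$.

C.~Vernicos \& C.~Walsh \cite{VW} proved that $\frac12\overline{\ent}K$ is the upper limit of $\log N(\epsilon)/\log\frac1\epsilon$, where $N(\epsilon)$ is the least number of maximal flags of a polytope within Hausdorff distance $\epsilon$ of $K$. This gives the following consequence.

\begin{corollary*}
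Under the hypotheses of \eqref{main1}, $K$ can be approximated within $\epsilon$ by a polytope with at most $\epsilon^{-H_n(d)/2-o(1)}$ maximal flags. For integer $d$ the exponent is optimal.
\end{corollary*}

\subsection*{Plan of the paper}
Section \ref{prelim} develops the counting tools on the cone over $K$. Section \ref{bounds} contains the proof of the First Main Theorem. There we sort boundary points by the number of extremal points needed to span them at each scale, count each class in two ways, and choose a good scale. The examples and the Second Main Theorem are in Section \ref{examples}.

\section{Preliminaries on convex cones and Hilbert geometries}\label{prelim}

\subsection{The cone over a convex body}
Place $K$ in the hyperplane $\{x_0=1\}$ of $V=\R^{n+1}$ and fix $o$ in its relative interior. Let $C$ be the cone over $K$, and write $y\le y'$ if $y'-y\in C$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $K$, $o$ and $d$. For a tuple $\mu$ of real numbers, $|\mu|:=\max_j|\mu_j|$.

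For $b\in\inte C$, let $\|\cdot\|_b$ be the norm with unit ball $I_b:=\{y:-b\le y\le b\}$. The set $b+I_b$ is the Macbeath region of $C$ at $b$; see \cite{AM} for the role of such regions in Hilbert geometry. We shall constantly use that
\[
b\le\lambda b'\quad\Longrightarrow\quad\|\cdot\|_{b'}\le\lambda\|\cdot\|_b .
\]
The \emph{Thompson distance} of $b$ and $b'$ is the least $\delta$ with $e^{-\delta}b\le b'\le e^\delta b$. We write $b\asymp b'$ if it is $O(1)$. The Hilbert distance between the radial projections of $b$ and $b'$ to $K$ is $\frac12\log(\|b\|_{b'}\|b'\|_b)$, which is at most their Thompson distance. By Benz\'ecri's compactness theorem \cite{B}, Hilbert balls of radius $1$ have volume $\asymp1$.

Let $\phi(b):=\log\int_{C^*}e^{-\xi(b)}d\xi$, where $C^*$ is the dual cone. This is the logarithm of the characteristic function of $C$ \cite{Vi}. The next lemma is standard.

\begin{lemma}\label{barrier}
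One has $|D\phi_b(y)|\lesssim\|y\|_b$ and $D^2\phi_b(y,y)\asymp\|y\|_b^2$.
\end{lemma}
\begin{proof}
Up to sign, these are the mean and the variance of $\xi(y)$ for the probability density proportional to $e^{-\xi(b)}$ on $C^*$. Write $\xi=\Gamma\eta$, with $\eta$ uniform on $\{\eta\in C^*:\eta(b)=1\}$ and $\Gamma$ an independent Gamma variable of mean and variance $n+1$. Then $\max|\eta(y)|=\|y\|_b$, which gives both upper bounds. The variance is at least $(n+1)\,\mathbb E\,\eta(y)^2$. Finally, $|\eta(y)|\ge\frac12\|y\|_b$ with probability at least $4^{-n}$, as one sees from the homothety of ratio $\frac14$ centered at a maximizer.
\end{proof}

For $Z\subset\inte C$, let $\cN(Z)$ be the least number of Thompson balls of radius $1$ covering $Z$. The ball of radius $\delta$ around $b$ lies between $b+(1-e^{-\delta})I_b$ and $e^\delta I_b$. For fixed $\delta$ it therefore has mass $\asymp1$ with respect to $\sqrt{\det D^2\phi_b}\,db$. Hence a ball of bounded radius contains $O(1)$ points of a $1$-separated set, and moving the points of $Z$ by a bounded distance changes $\cN(Z)$ by a bounded factor.

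\subsection{Packing estimates}
For $b,z\in\inte C$, the \emph{axes of $z$ relative to $b$} are the principal half-axes of the unit ellipsoid of $D^2\phi_z$ in the Euclidean structure $D^2\phi_b$. Denote their lengths by $\alpha_0\le\dots\le\alpha_n$. For $M\ge1$ set
\[
\psi_M(\alpha):=\max\bigl\{1,\min\{\alpha,M/\alpha\}\bigr\},\qquad
\Psi_M(b,z):=\prod_{i=0}^n\psi_M(\alpha_i).
\]
Replacing $M,b,z$ by comparable ones changes $\Psi_M(b,z)$ by a bounded factor.

The following lemma is an anisotropic form of the packing argument of R.~Dudley \cite{D} and of E.~Bronshteyn \& L.~Ivanov \cite{BI}. The map in its proof is that of G.~Minty \cite{M}.

\begin{lemma}\label{packing}
Let $b\in\inte C$, $y_0\in V$, $M\ge1$ and $Z\subset b+C$. Suppose that every $z\in Z$ satisfies
\[
z\in y_0+MI_b+\tfrac12I_z,\qquad\Psi_M(b,z)\le Q .
\]
Then $\cN(Z)\lesssim Q$.
\end{lemma}
\begin{proof}
For $z\in Z$ choose $z'\in(z+\frac12I_z)\cap(y_0+MI_b)$ and put $\Omega_z:=z'+(\frac14I_z\cap MI_b)$. Points $y\in\Omega_z$ satisfy $z/4\le y\le7z/4$. So points of $Z$ at distance more than $2>\log7$ have disjoint sets $\Omega_z$.

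Use the Euclidean structure $D^2\phi_b$. The map $y\mapsto(y-y_0)/M+\nabla\phi(y)$ is the gradient of a strictly convex function, hence injective. It sends every $\Omega_z$ into a fixed ball of radius $O(1)$, by Lemma \ref{barrier} and $y\ge b/4$. Multiplying the volume of $\Omega_z$ by the Jacobian, we find that the image has volume
\[
\gtrsim\prod_i\min\{\alpha_i,M\}\bigl(M^{-1}+\alpha_i^{-2}\bigr)\ge\Psi_M(b,z)^{-1}\ge Q^{-1}.\qedhere
\]
\end{proof}

From now on, $R\ge2$ is a large integer.

\begin{lemma}\label{chains}
Consider a family of chains $b_0,\dots,b_m$ in $\inte C$, with $m=O(1)$. Suppose that each chain satisfies, for some $\Delta_i\in[0,R]$ which may depend on it,
\[
b_{i-1}\le b_i\le e^{\Delta_i}b_{i-1},\qquad\prod_i\Psi_{e^{\Delta_i}}(b_{i-1},b_i)\le Q .
\]
Then the sets of initial and final points satisfy $\cN\{b_m\}\le R^{O(1)}Q\,\cN\{b_0\}$.
\end{lemma}
\begin{proof}
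Split the family into $R^{O(1)}$ classes by the integer parts of the $\Delta_i$ and of the logarithms of the factors. In one class, take the chains whose point $b_{i-1}$ lies in a given unit ball, with center $\beta$. Apply Lemma \ref{packing} to their points $b_i$, with $b=\beta/e$, $y_0=0$ and $M=e^{\lfloor\Delta_i\rfloor+3}$. Now multiply over $i$.
\end{proof}

For a linear subspace $F\subset V$, let $L_F(b)$ be the logarithm of the ratio of the volumes of $F\cap I_b$ and $F\cap I_o$ in $F$.

\begin{lemma}\label{step}
If $b\le b'\le e^\Delta b$, then for all subspaces $F$ and $G$,
\begin{multline*}
\log\Psi_{e^\Delta}(b,b')\le\tfrac\Delta2(n+1+\dim F-\dim G)\\
-\bigl(L_F(b')-L_F(b)\bigr)+\bigl(L_G(b')-L_G(b)\bigr)+O(1).
\end{multline*}
\end{lemma}
\begin{proof}
The axes of $b'$ relative to $b$ satisfy $1\lesssim\alpha_i\lesssim e^\Delta$. With $\beta_i:=\log\alpha_i-\frac\Delta2$, the left side is $\frac\Delta2(n+1)-\sum|\beta_i|+O(1)$. Now $\sum|\beta_i|$ is at least the sum of the $\dim F$ largest $\beta_i$ minus the sum of the $\dim G$ smallest ones. By the min-max principle, up to $O(1)$, the first sum is at least $L_F(b')-L_F(b)-\frac\Delta2\dim F$ and the second is at most $L_G(b')-L_G(b)-\frac\Delta2\dim G$.
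\end{proof}

\subsection{A maximal approximate relation}
The next lemma produces a point $b$ which can be recovered from either of two disjoint groups of given vectors, and at which these vectors are almost independent. Having two disjoint descriptions of one object is an idea borrowed from R.~Seidel's proof of the asymptotic upper bound theorem \cite{S}.

\begin{lemma}\label{relation}
Let $(v_j)_{j\in J}$ be at most $n$ vectors of $C$ and let $1\le S\le e^R$. There is $\lambda\in\R^J$ with $|\lambda|\le S$ such that, for $b:=o+\sum|\lambda_j|v_j$ and $w_j:=1+|\lambda_j|$,
\begin{gather}
\Bigl\|\sum\lambda_jv_j\Bigr\|_b\le\frac14,\label{balanced}\\
\max_j\frac{|\mu_j|}{w_j}\le e^{O(\sqrt R)}\Bigl(\Bigl\|\sum\mu_jv_j\Bigr\|_b+\frac{|\mu|}S\Bigr)\quad\text{for all }\mu\in\R^J.\label{maximal}
\end{gather}
\end{lemma}
\begin{proof}
Put $m:=\sqrt R$ and $\eta:=\frac14(1+S)^{-n/m}$. Regarding $b$ as a function of $\lambda$, let
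\[
D(\lambda):=\eta+\Bigl\|\sum\lambda_jv_j\Bigr\|_{b(\lambda)}+\frac{|\lambda|}S .
\]
Choose $\lambda$ maximizing $D(\lambda)^{-m}\prod(1+|\lambda_j|)$ on the cube $|\lambda|\le S$. Comparison with $0$ gives $D(\lambda)\le\frac14$, hence \eqref{balanced} and $|\lambda|\le S/4$.

Normalize $\mu\ne0$ so that the bracket in \eqref{maximal} equals $\eta$, and put $c:=\frac1{4n}$. For each $j$, the set of $a\in[-1,1]$ with $|\lambda_j+a\mu_j|<c\max\{|\lambda_j|,|\mu_j|\}$ is empty if $|\mu_j|\le|\lambda_j|/2$, and has length at most $4c$ otherwise. Choose $a$ outside all these sets and let $\lambda':=\lambda+a\mu$.

Then $|\lambda'|\le S$ and $b(\lambda')\ge cb$, so $D(\lambda')\le2D(\lambda)/c$. Moreover $1+|\lambda_j'|\ge c\max\{w_j,|\mu_j|\}$. The maximality of $\lambda$ yields $\max_j|\mu_j|/w_j\le c^{-n}(2/c)^m$. Since $1/\eta\le e^{O(\sqrt R)}$, this proves \eqref{maximal}.
\end{proof}

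\section{Entropy bounds}\label{bounds}

\subsection{The rank of a boundary point}
The bounds \eqref{main1} and \eqref{main2} are continuous in $d$, and their hypotheses persist when $d$ increases. We may thus assume that $\ex K$ has upper Minkowski dimension less than $d$. Let
\[
E:=\{0\}\cup\bigcup_{i\ge0}2^{-i}\ex K .
\]
Summing a geometric series shows that, for $S\gtrsim1$, the set $E$ can be partitioned into $O(S^d)$ \emph{cells} of $\|\cdot\|_o$-diameter at most $1/S$.

We consider tuples $v=(v_1,\dots,v_n)\in E^n$ whose sum $x$ lies in $\partial C$ and has $\frac12\le x_0\le1$. To such a tuple we attach the ray
\[
z_t:=o+e^tx,\qquad t\ge0 .
\]
A supporting functional at $x$ shows that $\|o\|_{z_t}=1$.

Every point of $B(o,r)$ is the projection of some $o+Tp$ with $p\in\partial K$ and $0\le T\le e^{2r}$. By Carath\'eodory's theorem in a supporting hyperplane, $p$ is a convex combination of $n$ extremal points. Rounding the non-zero coefficients down to powers of $2$ gives a tuple with $p/2\le x\le p$. Therefore
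\begin{equation}\label{volume}
\vol B(o,r)\lesssim1+\sum_{2\le R\le2r+1}\cN\{z_R\},
\end{equation}
where $z_R$ ranges over all tuples.

Fix $R$. The norms $|y|_t:=e^t\|y\|_{z_t}=\|y\|_{x+e^{-t}o}$ are non-decreasing in $t$, and $|v_j|_t\le1$. We select indices greedily. At stage $i=0,1,\dots,R-1$, as long as some $v_j$ is at $|\cdot|_i$-distance more than $\frac1{16n}$ from the span of the vectors already selected, we select one such $j$. For $0<t\le R$, let $J_t$ be the set selected by the end of stage $\lceil t\rceil-1$. Then
\begin{gather}
\Bigl|\sum_{j\in J_t}\mu_jv_j\Bigr|_t\asymp|\mu|\qquad\text{for all }\mu\in\R^{J_t},\label{indep}\\
\Bigl|x-\sum_{j\in J_t}a_jv_j\Bigr|_t\le\frac14\qquad\text{for some }a_j=O(1).\label{span}
\end{gather}
To see \eqref{indep}, bound the coefficients one at a time, starting with the last one selected. For \eqref{span}, note that each $v_j$ is within $|\cdot|_t$-distance $\frac e{16n}$ of the span, and bound the coefficients by \eqref{indep}. Since $|x|_t\ge\frac{x_0}{1+x_0}\ge\frac13$, the set $J_t$ is not empty.

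There are $R^{O(1)}$ possible families $(J_t)$. From now on we keep only the tuples with one given family, and we put
\[
k(t):=|J_t|,\qquad\nu(t):=2\log\cN\{z_t\}.
\]
The \emph{rank} $k$ is a non-decreasing, left-continuous step function. By \eqref{volume}, a uniform estimate $\nu(R)\le HR+O(\sqrt R)$ with $H\ge0$ implies $\overline{\ent}K\le H$.

\subsection{Three counting estimates}
The first estimate says that a large rank slows down the growth.

\begin{proposition}\label{growth}
For $0\le t\le R$,
\[
\nu(R)\le\nu(t)+\int_t^R\bigl(n-k(u)\bigr)du+O(\sqrt R).
\]
\end{proposition}
\begin{proof}
Cut $[t,R]$ at the jumps of $k$. On a piece of length $\Delta$, apply Lemma \ref{step} to the end points of the path $z_u$, with $G=\R o$ and $F=\spa\{v_j:j\in J_u\}$ for $u$ inside the piece. Then $L_G$ vanishes, and $L_F$ increases by $k\Delta+O(1)$ by \eqref{indep}. So $\log\Psi_{e^\Delta}\le\frac\Delta2(n-k)+O(1)$. Lemma \ref{chains} finishes the proof.
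\end{proof}

The second estimate is the main one. It is effective when the rank is small.

\begin{proposition}\label{key}
For $0<t\le R$,
\[
\nu(t)\le t\,f(k(t))+\frac12\int_{t/2}^t\bigl(k(t)-k(u)\bigr)du+O(\sqrt R).
\]
\end{proposition}
\begin{proof}
We may assume that $t$ is large. Put $S:=e^{t/2}$. In the first two steps the tuple is fixed.

\emph{Step 1: the short axes.}
Let $|\cdot|'$ be the norm with unit ball $e^{-t}(I_{z_t}+SI_o)$, so that $|\cdot|'\le|\cdot|_t$. Run the greedy selection inside $J_t$ for this norm, with a sufficiently small constant threshold. It gives a set $J\subset J_t$, possibly empty, such that
\begin{gather}
\Bigl|\sum_{j\in J}\mu_jv_j\Bigr|'\asymp|\mu|\qquad\text{for all }\mu\in\R^J,\label{indep2}\\
z_t\in o+e^t\sum_{j\in J}a_j'v_j+\tfrac12SI_o+\tfrac12I_{z_t},\label{span2}
\end{gather}
where the $a_j'$ are bounded integer multiples of $\frac1{8n}$. Indeed, in the norm $|\cdot|'$ the error is at most $\frac14$ from \eqref{span}, at most $\frac18$ from passing to $J$, and at most $\frac18$ from rounding.

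Let $\alpha_i$ be the lengths of the axes of $z_t$ relative to $o$. Since $o\le z_t$ and $\|o\|_{z_t}=1$, we have $\alpha_0\asymp1$. Let $U$ be the span of the axes with $\alpha_i\le cS$, where $c$ is a small constant, and let $l:=\dim U\ge1$. The shortest axis and the axes outside $U$ have $\psi_S(\alpha_i)\asymp1$. The others have $\psi_S(\alpha_i)\le S/\alpha_i$. Thus
\begin{equation}\label{cost1}
\log\Psi_S(o,z_t)\le A_1+O(1),\qquad A_1:=\tfrac t2(l-1)-L_U(z_t).
\end{equation}

For $y\in U$ we have $|y|'\le e^t\|y\|_o/S\lesssim c|y|_t$. If $g=\sum_J\mu_jv_j$, then \eqref{indep2} gives $|\mu|\lesssim|y+g|_t+c(|y+g|_t+|\mu|)$, with a constant independent of $c$. We fix $c$ so small that
\begin{equation}\label{transverse}
\Bigl|y+\sum_{j\in J}\mu_jv_j\Bigr|_t\gtrsim|\mu|\qquad\text{for all }y\in U,\ \mu\in\R^J.
\end{equation}

\emph{Step 2: a path to $z_t$.}
Let $\lambda$, $b$ and $w_j\le2S$ be given by Lemma \ref{relation} for $(v_j)_{j\in J}$. For $0\le u\le t$ put
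\[
b_u:=o+e^ux+\sum_{j\in J}\min\{e^t,e^uw_j\}\,v_j,\qquad\bar u:=\min\{t,u+\tfrac t2\}.
\]
Then $b_0\asymp b$, $b_t\asymp z_t$, $b_u\le3z_{\bar u}$ and $b_u\le b_{u+\Delta}\le e^\Delta b_u$. Cut $[0,t]$ into $O(1)$ pieces inside each of which the sets $J_{\bar u}$ and $P:=\{j\in J:e^uw_j\ge e^t\}$ are constant. On a piece of length $\Delta$, let
\[
F:=\spa\{v_j:j\in(J\cap J_{\bar u})\setminus P\},\qquad G:=U\oplus\spa\{v_j:j\in P\}.
\]
The sum is direct by \eqref{transverse}.

Let $g=\sum\mu_jv_j$, with $\mu$ supported in $(J\cap J_{\bar u})\setminus P$. From $b_u\lesssim e^ub$ we get $\|g\|_b\lesssim e^u\|g\|_{b_u}$. From $b_u\le3z_{\bar u}$ and \eqref{indep} we get $|\mu|/S\lesssim e^u\|g\|_{b_u}$. Hence \eqref{maximal} gives the first of the inequalities
\[
e^{-O(\sqrt R)}\max_j\frac{|\mu_j|}{e^uw_j}\le\|g\|_{b_u}\le\max_j\frac{|\mu_j|}{e^uw_j}.
\]
The second follows from the definition of $b_u$. So $L_F(b_u)$ increases by $\Delta\dim F+O(\sqrt R)$ along the piece.

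Now let $y\in U$ and $g=\sum_P\mu_jv_j$. By \eqref{transverse} and $b_u\le3z_t$, we have $\|y+g\|_{b_u}\gtrsim e^{-t}|\mu|\ge\|g\|_{b_u}$. Therefore $\|y+g\|_{b_u}\asymp\|y\|_{b_u}+e^{-t}|\mu|$. So $L_G(b_u)$ and $L_U(b_u)$ have the same increment along the piece, up to $O(1)$.

By Lemma \ref{step}, the value of $\log\Psi_{e^\Delta}$ for the piece is at most $\frac\Delta2(n+1-l-|P|-\dim F)$, plus the increment of $L_U$, plus $O(\sqrt R)$. Here
\[
|P|+\dim F\ge|J\cap J_{\bar u}|\ge|J|-k(t)+k(\bar u).
\]
Since $L_U(b_0)\ge0$, the sum over all pieces is at most $A_2+O(\sqrt R)$, where
\begin{equation}\label{cost2}
A_2:=\tfrac t2(n+1-l-|J|)+L_U(z_t)+\frac12\int_{t/2}^t\bigl(k(t)-k(u)\bigr)du .
\end{equation}

\emph{Step 3: two ways of counting.}
Put $J_+:=\{j\in J:\lambda_j\ge0\}$ and $J_-:=J\setminus J_+$. Split the tuples into $R^{O(1)}$ classes according to $J_\pm$, the $a_j'$, $l$, and the integer parts of $L_U(z_t)$ and of the $\log w_j$. We work in one class, where $A_1$ and $A_2$ are constant up to $O(1)$.

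Partition $E$ into $O(S^d)$ cells of diameter at most $1/S$. The \emph{$\pm$-code} of a tuple is the list of cells containing the $v_j$, $j\in J_\pm$. By \eqref{balanced}, for either sign,
\[
b\asymp b\pm\sum_{j\in J}\lambda_jv_j=o+2\sum_{j\in J_\pm}|\lambda_j|v_j\asymp o+\sum_{j\in J_\pm}w_jv_j .
\]
If $v_j$ and $\tilde v_j$ share a cell, then $w_jv_j\le w_j\tilde v_j+2o$. So \emph{each of the two codes alone determines $b$ up to a bounded distance.}

Fix a maximal $1$-separated subset of $\inte C$, and assign to every tuple a point $\beta$ of it within distance $1$ of $b$. Let $Z_\beta$ be the set of points $z_t$ of the tuples assigned to $\beta$, and let $n_\pm(\beta)$ be the number of their $\pm$-codes. Each code occurs for $O(1)$ points $\beta$, so
\[
\sum_\beta n_\pm(\beta)\lesssim S^{d|J_\pm|}.
\]

When both codes are fixed, $e^t\sum a_j'v_j$ stays in a translate of $O(S)I_o$. Thus \eqref{span2}, \eqref{cost1} and Lemma \ref{packing} give $\cN(Z_\beta)\lesssim n_+(\beta)n_-(\beta)e^{A_1}$. On the other hand, Step 2 and Lemma \ref{chains} give $\cN(Z_\beta)\le e^{A_2+O(\sqrt R)}$. Take the geometric mean of these bounds and sum with the Cauchy--Schwarz inequality:
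\[
\Bigl(\sum_\beta\cN(Z_\beta)\Bigr)^2\le S^{d|J|}e^{A_1+A_2+O(\sqrt R)}.
\]
The terms $l$ and $L_U(z_t)$ cancel in $A_1+A_2$. What remains in the exponent is $t\,f(|J|)$, the integral term of \eqref{cost2}, and $O(\sqrt R)$. Finally $f(|J|)\le f(k(t))$, because $d\ge1$.
\end{proof}

The integral term vanishes in rank one. In rank two it can be avoided.

\begin{proposition}\label{pair}
If $k(t)=2$, then $\nu(t)\le t\,f(2)+O(\sqrt R)$.
\end{proposition}
\begin{proof}
By \eqref{span}, $z_t\le o+O(e^t)\sum_{J_t}v_j+\frac14z_t$. Hence
\[
z_t\asymp z:=o+T_1p_1+T_2p_2,\qquad p_1,p_2\in\ex K,\quad1\le T_2\le T_1\le e^t,
\]
where the $T_j$ may be taken to be powers of $2$. Put $S:=\sqrt{T_1}$, and let $a=2^iS/T_2$ with $i\ge0$ the least integer for which $\|p_1-p_2\|_o\le a$. At the cost of $R^{O(1)}$ classes we fix $T_1$, $T_2$, $i$ and the integer part of $\log\Psi_S(o,z)$.

The axes of $z$ relative to $o$ satisfy $\alpha_0\asymp1$ and $\alpha_n\asymp T_1$. For $1\le M\lesssim T_1$, these two axes contribute $O(1)$ to $\Psi_S\Psi_M$. Every other axis contributes $O(S)$, as one checks separately for $\alpha\le S$ and $\alpha\ge S$.

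Suppose $i=0$. A cell of diameter $1/S$ containing $p_1$ confines $z$ to a translate of $O(S)I_o$. Lemma \ref{packing} gives both $\cN\{z\}\lesssim S^d\Psi_S$ and $\cN\{z\}\lesssim\Psi_{T_1}$. So $\cN\{z\}^2\lesssim S^{d+n-1}=T_1^{f(1)}\le T_1^{f(2)}$.

Suppose $i\ge1$, so that $a\asymp\|p_1-p_2\|_o\lesssim1$. Group the points $z$ by the cube $\beta$ containing $p_1$ in a grid of mesh $a$. Use cells of diameter $S/T_j\le a$ for $p_j$, and let $n_j(\beta)$ be the number of those which occur in the group $Z_\beta$. Each cell occurs for $O(1)$ cubes, so $\sum_\beta n_j(\beta)\lesssim(T_j/S)^d$. Lemma \ref{packing} gives
\[
\cN(Z_\beta)\lesssim n_1(\beta)n_2(\beta)\Psi_S\quad\text{and}\quad\cN(Z_\beta)\lesssim\Psi_{aT_1},
\]
each $\Psi$ being replaced by its supremum over the class. Since $I_z$ contains $T_1p_1$ and $T_2p_2$, we have $\alpha_{n-1}\alpha_n\gtrsim aT_1T_2$. Thus $\alpha_{n-1}\gtrsim aT_2\ge S$, and this axis contributes $O(T_1/T_2)$ to $\Psi_S\Psi_{aT_1}$. By the Cauchy--Schwarz inequality and $d\ge1$,
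\[
\cN\{z\}^2\lesssim T_2^d\cdot\frac{T_1}{T_2}\cdot S^{n-2}\le T_1^dS^{n-2}=T_1^{f(2)}.\qedhere
\]
\end{proof}

\subsection{Upper entropy bound in arbitrary dimension}
It remains to find a scale at which the integral in Proposition \ref{key} does no harm. This is the only place where $d\ge3$ or $d\ge4$ is needed.

\begin{lemma}\label{scale}
Let $\gamma\ge0$ be a non-increasing, left-continuous step function on $(0,T]$, and set
\[
\Phi(t):=-\frac{2d-1}4\,t\gamma(t)+\frac12\int_{t/2}^t\gamma+\int_t^T\gamma .
\]
If $d\ge3$, then $\Phi(t)\le0$ for some $t\in(0,T]$. If $d\ge4$ and $\gamma$ is integer-valued, then $\Phi(t)+T-t\le0$ for some $t\in(0,T]$.
\end{lemma}
\begin{proof}
By scaling we may take $T=1$. If $\gamma$ vanishes on $(\frac12,1]$, take $t=1$. Otherwise let $\tau>\frac12$ be the last point where $\gamma>0$, and let $u^3\gamma(u)$ attain its maximum $m$ at $u=t\le\tau$. Integrating $\gamma(u)\le m/u^3$ up to $\tau$ gives
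\[
\Phi(t)\le\Bigl(-\frac{2d-1}4+\frac34+\frac12\Bigr)\frac m{t^2}-\frac m{2\tau^2}
=-\frac{(d-3)m}{2t^2}-\frac m{2\tau^2}.
\]
This proves the first claim. In the second case $m\ge\tau^3\ge\frac18$, so
\[
\Phi(t)+1-t\le\frac34-\Bigl(\frac1{16t^2}+\frac t2+\frac t2\Bigr)\le0
\]
by the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of the First Main Theorem]
For \eqref{main1}, let $H:=H_n(d)$, let $\kappa$ be the largest integer with $n-\kappa>H$, and put $\varepsilon:=1$. For \eqref{main2}, let $H:=\frac{nd}{d+1}$, $\kappa:=\frac n{d+1}$ and $\varepsilon:=0$. In both cases $n-\kappa\le H+\varepsilon$, and $n-k\le H$ for all integers $k>\kappa$. If $\kappa\ge1$, we also have $f(\kappa)\le H$.

We must show that $\nu(R)\le HR+O(\sqrt R)$. If $k(t)>\kappa$ for all $t$, this is Proposition \ref{growth} with $t=0$. Otherwise let $T\le R$ be the last time with $k(T)\le\kappa$, and put $\gamma:=\kappa-k$ on $(0,T]$. Then $f(k(t))\le H-\frac{d-1}2\gamma(t)$ and $n-k(t)\le H+\gamma(t)+\varepsilon$. Propositions \ref{growth} and \ref{key} give, for every $t\in(0,T]$,
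\[
\nu(R)\le HR+\Phi(t)+\varepsilon(T-t)+O(\sqrt R).
\]
Lemma \ref{scale} now yields \eqref{main2} for $d\ge3$ and \eqref{main1} for $d\ge4$.

Finally, consider \eqref{main1} when $n\le3d+3$. Then $f(3)\ge n-3$, so $H\ge n-3$ and $\kappa\le2$. Proposition \ref{key} if $k(T)=1$, or Proposition \ref{pair} if $k(T)=2$, gives $\nu(T)\le HT+O(\sqrt R)$. Proposition \ref{growth} with $t=T$ completes the proof.
\end{proof}

\section{Examples of maximal entropy}\label{examples}

In this section a convex body lies in a vector space of its own dimension, and $o$ is an interior point.

\begin{definition}
We say that $K$ \emph{admits the exponent} $h$ if, as $\epsilon\to0$, there are at least $\epsilon^{-h/2+o(1)}$ points $p_i\in K$ and affine functions $\ell_i\ge0$ on $K$ such that $\ell_i(o)=1$, $\ell_i(p_i)=0$ and $\ell_i(p_j)\ge\epsilon$ for $j\ne i$.
\end{definition}

The \emph{free sum} of bodies $K_j\subset V_j$ containing the origin in their interiors is the convex hull of their union in $\bigoplus V_j$.

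\begin{lemma}\label{sum}
If $K$ admits the exponent $h$, then $\underline{\ent}K\ge h$. If $K_1,\dots,K_k$ admit the exponents $h_1,\dots,h_k$, their free sum admits $h_1+\dots+h_k$.
\end{lemma}
\begin{proof}
The points $y_i:=(1-\frac\epsilon{10})p_i+\frac\epsilon{10}o$ are within Hilbert distance $\frac12\log\frac1\epsilon+O(1)$ of $o$. For $i\ne j$ we have $\ell_i(y_j)\ge9\ell_i(y_i)$, and likewise with $i$ and $j$ exchanged. Their mutual distances are therefore at least $\log9>2$. The unit balls around them are disjoint, which proves the first claim.

In the free sum, use the points $\frac1k(p^{(1)}_{i_1},\dots,p^{(k)}_{i_k})$ and the functions $1+\sum_j(\ell^{(j)}_{i_j}-1)$. They have the required properties with $\epsilon/k$ in place of $\epsilon$.
\end{proof}

\begin{proposition}\label{block}
Let $d\ge1$ be real and let $0\le m\le2\lfloor d\rfloor$ be an integer. There is a convex body in $\R^{m+1}$ which admits the exponent $\min\{m,\frac{m+d}2\}$ and whose extremal set has upper Minkowski dimension at most $d$.
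\end{proposition}
\begin{proof}
If $m\le d$, take the Euclidean unit ball and a maximal $\sqrt{2\epsilon}$-separated subset of its boundary. Otherwise put
\[
q:=\lfloor d\rfloor,\qquad p:=m-q\in[1,d],\qquad\beta:=\frac14+\frac{d-q}{4p}\in\Bigl[\frac14,\frac12\Bigr).
\]
The function $1/(s\log^2(e^2/s))$ is decreasing and integrable on $(0,1]$. Let $g$ be a convex $C^1$ function on $[0,1]$ having it as second derivative. Put $\varphi(\xi,\zeta):=\sum_{j\le q}\xi_j^2+\sum_{j\le p}g(\zeta_j)$ on $[0,1]^q\times[0,1]^p$. For $\delta=2^{-i}$, $i\ge1$, consider the grid
\[
G_\delta:=\bigl(\delta^{1/2}\Z\cap[0,1]\bigr)^q\times\bigl(\delta^{1-\beta}\Z\cap[0,\delta^{1-2\beta}]\bigr)^p .
\]
Let $K$ be the closed convex hull of the graph of $\varphi$ over $\bigcup G_\delta$ and of an $(m+1)$-simplex contained in the epigraph of $\varphi$.

The grid $G_\delta$ has at least $\delta^{-q/2-p\beta}=\delta^{-(m+d)/4}$ points. On $(0,\delta^{1-2\beta}]$ we have $g''\gtrsim\delta^{2\beta-1}/i^2$. So each point of the graph over $G_\delta$ is at height $\gtrsim\delta/i^2$ above the tangent hyperplane at any other one. These heights are affine functions which are non-negative and uniformly bounded on $K$. Normalizing them at $o$ shows that $K$ admits the exponent $\frac{m+d}2$.

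For $\rho=\delta^\sigma<1$, the grid $G_\delta$ is covered by $O(\delta^{-\chi(\sigma)})$ balls of radius $\rho$, where
\[
\chi(\sigma):=q\min\{\sigma,\tfrac12\}+p\max\{0,\sigma-1+2\beta\}.
\]
This function is convex on $[0,\frac12]$, with $\chi(0)=0$ and $\chi(\frac12)=\frac d2$, and has slope $p\le d$ afterwards. Hence $\chi(\sigma)\le d\sigma$, and $O(\rho^{-d})$ balls suffice. All but $O(\log\frac2\rho)$ of the grids lie within $\rho$ of $[0,1]^q\times\{0\}$. So $\bigcup G_\delta$ has upper Minkowski dimension at most $d$.

Finally, $\varphi$ is Lipschitz, and every extremal point of $K$ is a vertex of the simplex or lies in the closure of the graph over $\bigcup G_\delta$.
\end{proof}

The extremal set of a free sum is contained in the union of those of the summands. So whenever $n=\sum_j(m_j+1)$ with $0\le m_j\le2\lfloor d\rfloor$, we obtain a body $K\subset\R^n$ whose extremal set has upper Minkowski dimension at most $d$ and for which
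\begin{equation}\label{lower}
\underline{\ent}K\ge\sum_j\min\Bigl\{m_j,\frac{m_j+d}2\Bigr\}.
\end{equation}

\begin{proof}[Proof of the Second Main Theorem]
Write $n=k(d+1)+s$ with $k\ge1$ and $0\le s\le d$. The maximum defining $H_n(d)$ is reached at $k$ or $k+1$, and equals $kd+\max\{\frac s2,s-1\}$. This is \eqref{main3}.

If $s=0$, take $m_1=\dots=m_k=d$ in \eqref{lower}. If $s=1$, increase $m_k$ to $d+1$. If $s\ge2$, keep $m_k=d$ and add a summand with $m_{k+1}=s-1$. In each case $\underline{\ent}K\ge H_n(d)$. By the First Main Theorem, $\ent K$ exists, equals $H_n(d)$, and is maximal.
\end{proof}

\noindent{\bf Remark:} For $n=6$, the choices $(m_1,m_2)=(2,2)$ when $1\le d\le3$ and $m_1=5$ when $3\le d\le5$ make the right side of \eqref{lower} equal to $H_6(d)$. This gives the values stated in the introduction. Likewise, free sums of four-dimensional balls give equality in \eqref{main2} for $d=3$ whenever $4$ divides $n$.

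\end{document}
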